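\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\OO}{{\mathcal{O}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Forms with discrete values]{Classification of decomposable forms with discrete values at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all real products of linearly independent complex linear forms whose values at integer points are discrete. For forms not representing zero, Tomanov proved that these are the norm and quasi-norm forms. In general two more families are needed, one coming from number fields and one defined by a Diophantine condition. For forms not representing zero we also show that finiteness of the set of values in one explicit interval suffices and that, if the form has at least three irreducible real factors, countability of its closure suffices. The interval is optimal for forms with both real and non-real linear factors.
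\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to strengthen Tomanov's characterization \cite{T3} of norm and quasi-norm forms by their values at integer points. That characterization has two hypotheses: the form does not represent zero, and its set of values is discrete. We first remove the former, which gives a complete list of the forms with discrete values. We then keep the former and weaken the latter.

We begin with notation. A \textit{form} is a real polynomial $f=l_1\cdots l_n$ in $n$ variables, where the $l_j$ are linearly independent complex linear forms. It has $s$ definite quadratic factors and $t$ real linear factors. We call $(s,t)$ its \textit{signature}, so that $n=2s+t$, and we put $r=s+t$. The form is \textit{anisotropic} if it has no zero in $\Q^n\setminus\{0\}$. Two forms are \textit{equivalent} if they differ by a substitution from $\mathrm{GL}_n(\Q)$ and a factor from $\R^*$. Let $G=\mathrm{SL}_n(\R)$ and $\Gamma=\mathrm{SL}_n(\Z)$, let $\pi:G\to G/\Gamma$ be the projection, let $H$ be the maximal torus of $G$ fixing $f$, and let $\Delta=H\cap\Gamma$. A subset of $\R$ is called \textit{discrete} if it meets every bounded interval in a finite set. Nothing is lost by taking the number of variables equal to the degree, since the case of more variables reduces to this one when the values are discrete \cite[Theorem 1.1]{T3}.

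Let $F$ be a number field. By a \textit{place} we always mean an archimedean place $w$, with an embedding $\theta_w:F\to F_w$, where $F_w=\R$ or $\C$. Polynomial functions on $F$ or $F^2$ are written in a $\Q$-basis. A \textit{norm form} is a form equivalent to some $N_{F/\Q}(x)$, the case $F=\Q$ being allowed. A \textit{quasi-norm form} is a form equivalent to
$$
\prod_{u}q_u(\theta_u(x),\theta_u(y)),\qquad (x,y)\in F^2,
$$
where $F$ is totally real, $u$ runs over its places, and the $q_u$ are positive definite real binary quadratic forms. Our starting point is the following result \cite[Theorem 1.2]{T3}.

\medskip
\textbf{Tomanov's theorem.} \textit{A form $f$ is a norm or quasi-norm form if and only if it is anisotropic and $f(\Z^n)$ is discrete, and this holds if and only if $H\pi(e)$ is compact.}
\medskip

An $S$-adic version, again for anisotropic forms, is given in \cite{T4}. Forms representing zero were treated earlier when $s=0$: if their values are discrete, they are proportional to rational forms \cite[Theorem 1.8]{T1}. A product, in disjoint sets of variables, of norm and quasi-norm forms has discrete values, and these results suggest that there might be no other examples. In fact there are exactly two further families.

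Let $F$ have at least two places, and let $w$ be a place such that all the others are real. A \textit{split quasi-norm form} is a form equivalent to
\begin{equation}\label{split}
N_{F_w/\R}(\theta_w(xy))\prod_{u\neq w}q_u(\theta_u(x),\theta_u(y)),\qquad (x,y)\in F^2,
\end{equation}
with $q_u$ as before. The simplest example is
$$
(x_1+\sqrt2x_2)(x_3+\sqrt2x_4)\big((x_1-\sqrt2x_2)^2+(x_3-\sqrt2x_4)^2\big).
$$

For the second family, let $\mathcal L_{s,t}$ be the set of tuples $L=(L_1,\dots,L_r)$ of linear forms in $y\in\R^s$ such that $L_1,\dots,L_s$ are complex with linearly independent imaginary parts and $L_{s+1},\dots,L_r$ are real. This is an open subset of $\R^{ns}$. Put
\begin{equation}\label{axial}
g_L(x,y)=\prod_{i\le s}|x_i+L_i(y)|^2\prod_{i>s}(x_i+L_i(y)),\qquad x\in\R^r,\ y\in\R^s.
\end{equation}
For $z\in\C$, let $\langle z\rangle$ be the distance from $z$ to $\Z\setminus\{z\}$. We call $L$ \textit{Diophantine} if
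\begin{equation}\label{dioph}
\Pi_L(y):=\prod_{i\le s}\langle L_i(y)\rangle^2\prod_{i>s}\langle L_i(y)\rangle\longrightarrow\infty\quad\text{as } y\to\infty \text{ in }\Z^s.
\end{equation}
A \textit{Diophantine axial form} is a form equivalent to such a $g_L$.

Our main result is the following.

\begin{thm}\label{main}
Let $f$ be any form and let $\mathcal Z\subset\Z^n\setminus\{0\}$ be a non-empty $\Gamma$-invariant set. The following conditions are equivalent:
\begin{enumerate}
\item $f(\mathcal Z)$ is discrete;
\item for every $R$, the integer solutions of $0<|f(z)|\le R$ form finitely many $\Delta$-orbits;
\item $f$ is equivalent to a product, in disjoint sets of variables, of norm forms, quasi-norm forms, split quasi-norm forms and Diophantine axial forms.
\end{enumerate}
\end{thm}

In the first case not covered by \cite{T1} and \cite{T3}, this reads as follows.

\begin{cor}
A form of signature $(1,1)$ has discrete values if and only if it is a norm form or is equivalent to $|x_1+\tau y|^2(x_2+\beta y)$, where $\tau\in\C\setminus\R$ and the real number $\beta$ is rational or satisfies $y^2\,\mathrm{dist}(\beta y,\Z)\to\infty$ as $y\to\infty$ in $\Z$.
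\end{cor}

The next theorem shows that (\ref{dioph}) cannot be replaced by an algebraic condition, and that the axial forms are by far the largest family.

\begin{thm}\label{metric}
Let $s\ge1$ and $n\ge3$. The Diophantine tuples form a meagre subset of full Lebesgue measure in $\mathcal L_{s,t}$. The set of forms of signature $(s,t)$ with discrete values has Hausdorff dimension $ns+1$, while the products of norm and quasi-norm forms account for a set of dimension at most $2s+1$.
\end{thm}

We turn to the discreteness hypothesis. In the totally real case its expected weakening is the conjecture of Cassels and Swinnerton-Dyer \cite{CS}.

\medskip
\textbf{Conjecture.} \textit{If $s=0$, $n\ge3$, and $f$ is anisotropic and takes only finitely many values in some neighbourhood of $0$ at integer points, then $f$ is a norm form.}
\medskip

The exceptions, taken up to scalars, form a set of Hausdorff dimension zero \cite{EKL}. The conjecture is equivalent to the statement that all compact minimal sets of the diagonal group are orbits \cite{AW}, and its analogue for symplectic groups was recently disproved \cite{WW}. It fails in every signature with $s>0$ and $n\ge3$ \cite[Theorem 1.4]{T3}. So one may ask how large the neighbourhood has to be. Put
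$$
D(f)=|\det(l_1,\dots,l_n)|,\qquad m(f)=\inf_{z\in\Z^n\setminus\{0\}}|f(z)|,
$$
and let $\gamma_{s,t}$ be the supremum of $m(f)/D(f)$ over the forms of signature $(s,t)$. Minkowski's bound gives $\gamma_{s,t}\le(4/\pi)^sn!/n^n$, and it is classical that $\gamma_{0,2}=1/\sqrt5$, $\gamma_{1,1}=1/\sqrt{23}$ and $\gamma_{0,3}=1/7$ (see \cite{C}).

\begin{thm}\label{window}
Let $f$ be anisotropic and let $C>0$ satisfy
$$
C>\gamma_{s,t}D(f)\ \text{ if } t>0,\qquad C\,m(f)>n^nD(f)^2\ \text{ if } t=0.
$$
Put $\Sigma=\overline{f(\Z^n)}\cap(-C,C)$. Then $f$ is a norm or quasi-norm form in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is finite;
\item $\Sigma$ is countable and $s+t\ge3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cantor}
If $f$ is anisotropic and $s+t\ge3$, then either $f$ is a norm or quasi-norm form, or $\overline{f(\Z^n)}$ contains a Cantor set.
\end{cor}

A precursor in two variables is Lekkerkerker's characterization of quadratic irrationals $\alpha$ by the limit points of $q(q\alpha-p)$ (see \cite{Ri}). Part (2) of Theorem \ref{window} uses the following dynamical statement. For $s=0$ it follows from the isolation theorems of \cite{CS} and \cite{LW}, but for $s>0$ compact orbits are not isolated among bounded ones.

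\begin{thm}\label{dyn}
Let $s+t\ge3$. If a compact subset of $G/\Gamma$ is a countable union of $H$-orbits, then all these orbits are compact.
\end{thm}

The hypotheses of Theorem \ref{window} are sharp in the following sense.

\begin{thm}\label{sharp}
There are anisotropic forms $f$, neither norm nor quasi-norm forms, of each of the following kinds:
\begin{enumerate}
\item for $s,t\ge1$ or $(s,t)=(0,2)$, and any $0<C<\gamma_{s,t}$: with $D(f)=1$ and $\Sigma$ finite;
\item for $t=0$ and $s\ge2$: with $D(f)$ fixed, $m(f)>0$ arbitrarily small, and $\Sigma$ finite for $C=1/m(f)$;
\item for each signature with $s+t=2$: with $\overline{f(\Z^n)}$ countable.
\end{enumerate}
\end{thm}

For $s=0$ and $n\ge3$, replacing $\gamma_{0,n}$ by $0$ in Theorem \ref{window}(1) is exactly the conjecture above. We do not prove that conjecture.

The paper is organized as follows. Section 2 translates the problem into the language of lattices. Theorem \ref{main} is proved in Section 3 by the geometry of numbers, and Theorem \ref{metric} in Section 4. In Section 5 we study minimal sets and deduce Theorem \ref{window} from Theorem \ref{dyn}, which is proved in Section 6. The examples are given in Section 7.

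\section{Preliminaries}

\subsection{Forms and lattices.}
Let $E=E_1\times\dots\times E_r$ be the $\R$-algebra with $E_i=\C$ for $i\le s$ and $E_i=\R$ for $i>s$. Write $d_i=\dim_\R E_i$ and $E_I=\bigoplus_{i\in I}E_i$, and put
$$
\|v\|=\max_i|v_i|,\qquad N(v)=\prod_{i\le s}|v_i|^2\prod_{i>s}v_i.
$$
The functions $v_i$ and, for $i\le s$, $\bar v_i$ extend to linear coordinates $\xi_1,\dots,\xi_n$ on $E_\C=E\otimes_\R\C$, and $N=\xi_1\cdots\xi_n$. After a change of sign, every form is $N\circ\phi$ for a linear isomorphism $\phi:\R^n\to E$. Then $f(\Z^n)=N(\Lambda)$, where $\Lambda=\phi(\Z^n)$ is a lattice of covolume $2^{-s}D(f)$. Rationality in $E$ refers to $V=\Q\Lambda$. We put
$$
\Lambda_R=\{v\in\Lambda:0<|N(v)|\le R\}.
$$

From now on $G=\mathrm{SL}(E)$, the space $G/\Gamma$ consists of the lattices of a fixed covolume, and $H=\{h\in E:N(h)=1\}$ acts by multiplication. We have $H=A\times M$, where $M$ is compact and $A$ consists of the elements with positive coordinates. The linear span of $A$ is the subalgebra $\R^r$ of $E$. The stabilizer $\Delta=\Delta(\Lambda)$ of $\Lambda$ in $H$ is discrete, so it is finitely generated of rank at most $r-1$. The rank equals $r-1$ exactly when $H\Lambda$ is compact, and then we call $\Lambda$ \textit{periodic}. If $m(f)>0$, then $H\Lambda$ is relatively compact by Mahler's criterion.

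Discreteness of $f(\Z^n)$ is clearly invariant under equivalence. It also follows from discreteness of $f(\mathcal Z)$. Indeed, for $n\ge2$ the set $\mathcal Z$ contains a multiple of the set $\mathcal Z_1$ of primitive vectors, and only finitely many of the sets $k^nf(\mathcal Z_1)\setminus\{0\}$, $k\ge1$, meet a given bounded interval. So we work with $\Z^n$ throughout.

\subsection{The algebra of multipliers.}\label{mult}
Let
$$
F=\{a\in E:aV\subset V\}.
$$
This reduced commutative algebra embeds in $\mathrm{End}_\Q(V)$, so it is a product of number fields. If it is not a field, it contains a non-trivial idempotent of $E$. Then $V=(V\cap E_I)\oplus(V\cap E_J)$ for a non-trivial partition $I\sqcup J$ of the indices. In this case $f$ is equivalent to a product of two forms in disjoint sets of variables, and in particular it represents zero.

Suppose that $F$ is a field. Then $\Delta\subset\OO_F^*$. We say that an index $i$ \textit{lies above} a place $w$ if the projection $F\to E_i$ induces $w$. We have $E=V\otimes_\Q\R=\bigoplus_wV_w$, where $V_w=V\otimes_FF_w$ is the sum of the $E_i$ with $i$ above $w$. Likewise, the real span of an $F$-subspace $U\subset V$ is $\bigoplus_wU_w$, where $U_w\subset V_w$ and
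\begin{equation}\label{dim}
\dim_\R U_w=[F_w:\R]\dim_FU.
\end{equation}

\begin{prop}\label{one}
If $F$ is a field and only one index lies above each place, then $f$ is a norm or quasi-norm form. This is the case if $f$ is anisotropic and $A\subset\R F$.
\end{prop}

{\bf Proof.} By (\ref{dim}), $[F_w:\R]\dim_FV=d_i\le2$ for $i$ above $w$. If $V=Fe$, then $N(xe)=N_{F/\Q}(x)N(e)$. If $V=Fe\oplus Fe'$, then $F$ is totally real, all $d_i$ equal $2$, and $N(xe+ye')=\prod_i|x_ie_i+y_ie_i'|^2$ is a quasi-norm form. For the last assertion, note that if $i\ne j$ lie above the same place, then $|a_i|=|a_j|$ for all $a\in\R F$. This identity fails on $A$. \qed

\subsection{Two facts from algebraic geometry.}
We shall use Rosenlicht's theorem \cite{Ro}: a nowhere vanishing regular function on a product of two irreducible complex varieties is a product of such functions on the two factors. We also need the following.

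\begin{prop}\label{fibres}
Let $Z\subset E_\C$ be an irreducible variety spanning $E_\C$. For $g\in G$, the restriction of $N\circ g$ to $Z$ determines the coset $Hg$ up to finitely many possibilities.
\end{prop}

{\bf Proof.} Let $\widetilde Z$ be the normalization of the closure of the image of $Z\setminus\{0\}$ in $\mathbb P(E_\C)$. Each $\xi_j\circ g$ is a non-zero section of $\OO(1)$ on $\widetilde Z$, and the given restriction determines the sum of the divisors of these sections. The divisors are effective, so each has finitely many possibilities. Since $\widetilde Z$ is normal and projective and $Z$ spans $E_\C$, the divisor determines $\xi_j\circ g$ up to a scalar. Finally, if $\xi_j\circ g'$ is proportional to $\xi_j\circ g$ for every $j$, then $g'g^{-1}\in H$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{A finiteness criterion.}
The first proposition is the equivalence of (1) and (2).

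\begin{prop}\label{finite}
$N(\Lambda)$ is discrete if and only if every $\Lambda_R$ is a finite union of $\Delta$-orbits.
\end{prop}

{\bf Proof.} The condition is obviously sufficient. Let $N(\Lambda)$ be discrete, fix $R$, and let $B$ be the union of the lattices $v^{-1}\Lambda$, $v\in\Lambda_R$. As $N(\Lambda_R)$ is finite, $N(B)$ is discrete. Each of these lattices contains $1$, so $u\in B$ implies $1+ku\in B$ for $k=0,\dots,n$. Hence, when $u$ ranges over a bounded part of $B$, there are only finitely many possibilities for the polynomial
$$
N(1+Tu)=\prod_j(1+T\xi_j(u))
$$
in the variable $T$, and therefore for $u$. Thus all bounded subsets of $B$ are finite.

In particular, the lattices $v^{-1}\Lambda$ have no short non-zero vectors. Their covolumes are bounded, so they have bases in a fixed bounded subset of $B$. Consequently there are finitely many of them. If $v^{-1}\Lambda=v'^{-1}\Lambda$ and $N(v)=N(v')$, then $v'v^{-1}\in\Delta$. \qed

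\begin{prop}\label{new}
Split quasi-norm forms have discrete values. The form $g_L$ has discrete values if and only if $L$ is Diophantine.
\end{prop}

{\bf Proof.} Let $f$ be given by (\ref{split}), and let $x,y\in\OO_F$ satisfy $0<|f(x,y)|\le R$. Then $xy\neq0$. Since the $q_u$ are definite,
$$
|f(x,y)|\ge c\,|N_{F/\Q}(x)N_{F/\Q}(y)|\prod_{u\ne w}\big(|\theta_u(x/y)|+|\theta_u(y/x)|\big)
$$
for a constant $c>0$. So the norms of $x$ and $y$ are bounded, and $|\theta_u(y/x)|$ is bounded above and away from zero for $u\ne w$. The bound on the norms then gives the same at $w$. Multiplying $(x,y)$ by a unit does not change $f(x,y)$, and it allows us to bring $x$ into a finite set. Then all conjugates of $y$ are bounded, and $y$ also lies in a finite set.

The lattice of $g_L$ meets every $E_i$ non-trivially. An element $\delta\in\Delta$ preserves the discrete group $\Lambda\cap E_i$, so $|\delta_i|=1$ for all $i$, and $\Delta$ is finite. By Proposition \ref{finite}, discreteness means that every $\Lambda_R$ is finite. For fixed $y\in\Z^s$, the inequality $0<|g_L(x,y)|\le R$ has finitely many solutions $x\in\Z^r$, and it has one precisely when $\Pi_L(y)\le R$. This proves the second assertion. \qed

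\subsection{Lattice points in coordinate subspaces.}
The next proof uses the classical device of enlarging an empty box until every face meets the lattice.

\begin{prop}\label{box}
Let $I$ be a non-empty set of indices with $\Lambda\cap E_I=\{0\}$. There exists $R$ such that for every $T>0$ some $v\in\Lambda_R$ satisfies $|v_i|\ge T$ for all $i\in I$.
\end{prop}

{\bf Proof.} Call the box $\{v:|v_i|<\rho_i \text{ for all } i\}$ \textit{empty} if it contains no non-zero point of $\Lambda$. Take $\rho_i=2T$ for $i\in I$. By the hypothesis, the box is empty if the other $\rho_i>0$ are small enough. For $i=1,\dots,r$ in turn, replace $\rho_i$ by
$$
\min\{|u_i|:u\in\Lambda\setminus\{0\},\ |u_j|<\rho_j\text{ for all } j\ne i\}.
$$
The set is non-empty by Minkowski's theorem. The box does not shrink and it stays empty. At the end we have $u^1,\dots,u^r\in\Lambda$ with $|u^i_i|=\rho_i$ and $|u^i_j|<\rho_j$ for $j\neq i$. By Minkowski's theorem again, $\prod\rho_i^{d_i}$ is bounded independently of $T$.

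Consider $v=\sum c_iu^i$ with $c_i\in\{0,\dots,r\}$. When the other coefficients are fixed, at most one value of $c_i$ gives $|v_i|<\rho_i/2$. So the proportion of choices for which this happens for some $i$ is at most $r/(r+1)$. For any other choice, $\rho_i/2\le|v_i|\le r^2\rho_i$ for all $i$, and $v$ is as required. \qed

\medskip

When $F$ is a field, a \textit{section} is a set consisting of one index above each place.

\begin{prop}\label{section}
If $N(\Lambda)$ is discrete and $F$ is a field, then $V\cap E_I$ is a non-zero $F$-subspace for every section $I$.
\end{prop}

{\bf Proof.} Let $w(i)$ be the place below $i$. Since $\Delta\subset\OO_F^*$, the function $\prod_{i\in I}|v_i|^{[F_{w(i)}:\R]}$ is $\Delta$-invariant. By Proposition \ref{finite} it is bounded on each $\Lambda_R$. Now apply Proposition \ref{box}. \qed

\subsection{Proof of Theorem \ref{main}.}
A product of two forms in disjoint sets of variables has discrete values if and only if both factors do. So (3) implies (1) by Tomanov's theorem and Proposition \ref{new}. For the converse, let $N(\Lambda)$ be discrete. By subsection \ref{mult} and induction on $n$, we may assume that $F$ is a field. By Proposition \ref{one}, we may also assume that two distinct indices $i,i'$ lie above some place $w$.

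Suppose first that $w$ is the only place. By Proposition \ref{section}, each $E_j$ contains a non-zero $e^j\in V$. Dividing $V$ by $e^1+\dots+e^r$ changes $f$ by a constant and makes $e^j$ the identity element of $E_j$. Complete $e^1,\dots,e^r$ to a basis of $V$ by $n-r=s$ vectors. In this basis $N$ has the shape (\ref{axial}). The imaginary parts of $L_1,\dots,L_s$ are independent because the basis spans $E$, and $L$ is Diophantine by Proposition \ref{new}.

Suppose now that $F$ has at least two places. Let $J$ consist of one index above each place $u\ne w$, and put
$$
U=V\cap E_{J\cup\{i\}},\qquad U'=V\cap E_{J\cup\{i'\}}.
$$
Both spaces are non-zero by Proposition \ref{section}. Since $(U\cap U')_w=0$, (\ref{dim}) gives $U\cap U'=0$. If $j\in J$ lies above $u$, then $(U\oplus U')_u\subset E_j$, whence
$$
[F_u:\R](\dim_FU+\dim_FU')\le d_j\le2.
$$
So $U=Fe$ and $U'=Fe'$ are lines, $u$ is real, and $d_j=2$. As $J$ was arbitrary, $\dim_FV=2k$ for some $k$, and above each $u\neq w$ there lie exactly $k$ indices, all with $d_j=2$.

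If $k=1$, then $V=U\oplus U'$ and $V_w=U_w\oplus U'_w$, with $U_w\subset E_i$ and $U_w'\subset E_{i'}$. Thus $i$ and $i'$ are the only indices above $w$, and $d_i=d_{i'}=[F_w:\R]$. For $x,y\in F$ we obtain
$$
N(xe+ye')=c\,N_{F_w/\R}(\theta_w(xy))\prod_{j\in J}|x_je_j+y_je_j'|^2,\qquad c\in\R^*,
$$
which is a split quasi-norm form.

It remains to exclude $k\ge2$. In that case the preceding argument also applies with another place in the role of $w$. So all places are real, all $d_j$ equal $2$, and $k$ indices lie above each place. Partition the indices into sections $I_1,\dots,I_k$ and choose non-zero $e^p\in\Lambda\cap E_{I_p}$. By (\ref{dim}) for $Fe^p$, all coordinates of $e^p$ indexed by $I_p$ are non-zero. By Dirichlet's theorem, infinitely many $\varepsilon\in\OO_F^*$ preserve $\Lambda$. The vectors
$$
\varepsilon e^1+e^2+\dots+e^k\in\Lambda
$$
all have the same non-zero value of $N$. They lie in distinct $\Delta$-orbits, because an element of $F$ fixing $e^2$ equals $1$. This contradicts Proposition \ref{finite}. \qed

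\begin{remark}
A split quasi-norm form is not a product of smaller forms. Indeed, an idempotent multiplier would cut out a subspace of $F^2$ whose component at a place $u\ne w$ is zero or everything, and (\ref{dim}) makes this subspace trivial. The form represents zero and takes a non-zero value infinitely often, so it belongs to none of the other three families. Its orbit is an analogue, for a non-split torus, of the locally divergent orbits studied in \cite{T2}.
\end{remark}

\begin{remark}
Discreteness of the values implies that $H\pi(e)$ is closed \cite[Proposition 3.1]{T3}. The converse fails. The orbit of every $g_L$ is divergent, since its lattice meets each $E_i$ non-trivially, but by Theorem \ref{metric} not every $L$ is Diophantine.
\end{remark}

\section{Proof of Theorem \ref{metric}}

\subsection{Measure.}
Let $\mathcal K\subset\mathcal L_{s,t}$ be compact and let $y\in\Z^s\setminus\{0\}$ have norm $T$. Implied constants depend only on $\mathcal K$. For each $L\in\mathcal K$ there is $j\le s$ with $|\mathrm{Im}\,L_j(y)|\gg T$. Therefore
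$$
\Pi_L(y)^{-3/4}\ll T^{-3/2}\sum_{j\le s}\prod_{i\neq j}\langle L_i(y)\rangle^{-3d_i/4}.
$$
We integrate the right side over a product of balls containing $\mathcal K$, one ball for each $L_i$. The image of the measure on the $i$th ball under $L_i\mapsto L_i(y)$ has density $O(T^{-d_i})$ and is supported in $\{|z|\ll T\}$. The function $\langle z\rangle^{-3d_i/4}$ is integrable on $E_i/\Z$, both for $E_i=\R$ and for $E_i=\C$. So the $i$th factor contributes $O(T^{1-d_i})$, and
$$
\int_{\mathcal K}\Pi_L(y)^{-3/4}\,dL\ll T^{-3/2}\,T^{-(s-1)}=T^{-s-1/2}.
$$
This is summable over $\Z^s\setminus\{0\}$. Hence $\sum_y\Pi_L(y)^{-3/4}<\infty$ for almost every $L$, which implies (\ref{dioph}).

\subsection{Category.}
Let $L$ have coefficients in $\Q(\sqrt{-1})$. Since $t\geq1$ or $s\ge2$, the equation $x_r+L_r(y)=0$ has an integer solution $(x,y)$ with $y\neq0$. The non-zero polynomial $L'\mapsto g_{L'}(x,y)$ vanishes at $L$, so it takes arbitrarily small non-zero values arbitrarily near $L$. Thus, for each $k$, the open set of those $L'$ for which $0<|g_{L'}|<1/k$ has an integer solution is dense. No point of the intersection of these sets is Diophantine.

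\subsection{Dimension.}
Up to a scalar and countably many choices, a factor of degree $n_j$ and signature $(s_j,t_j)$ in Theorem \ref{main}(3) depends smoothly on $n_js_j$ real parameters if it is axial, and on at most $2s_j$ otherwise. This gives both upper bounds. For the lower bound, $c$ and the $i$th factor of (\ref{axial}) can be read off from the coefficient of $\prod_{j\neq i}x_j^{d_j}$ in $cg_L$. So $(c,L)\mapsto cg_L$ is locally bi-Lipschitz, and it sends a set of full measure to a set of dimension $ns+1$. \qed

\section{Proof of Theorem \ref{window}}

In this section $f$ and $C$ are as in the theorem and $\Sigma$ is at most countable. Then $m(f)>0$. For if $f(z_k)\to0$ with $z_k\neq0$, the numbers $|f(pz_k)|=p^n|f(z_k)|$, $p\ge1$, are dense in $\R_{>0}$. The same observation shows that the theorem implies Corollary \ref{cantor}.

Let $\Lambda_0$ be the lattice of $f$. The set $X=\overline{H\Lambda_0}$ is compact. For $\Lambda\in X$ we have $N(\Lambda)\subset\overline{f(\Z^n)}$, and $|N|\ge m(f)$ on $\Lambda\setminus\{0\}$. Let $Y\subset X$ be any minimal non-empty closed $A$-invariant set.

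\subsection{Invariant subspaces and varieties.}
Let $W\subset E$ be an $A$-invariant subspace which is rational for some $\Lambda\in X$. Then $W=\bigoplus W_i$ with $W_i\subset E_i$. The covolume of $a(\Lambda\cap W)$ in $W$ is bounded away from zero for $a\in A$, so the character $\prod a_i^{\dim W_i}$ of $A$ is trivial. This means that $\dim W_i/d_i$ does not depend on $i$. Thus either $W$ is $0$ or $E$, or else $t=0$ and every $W_i$ is a line. In the last case we call $W$ \textit{thin}. By applying this to an intersection, we see that distinct thin subspaces for $\Lambda$ are complementary.

The next proof follows the idea of Furstenberg's proof of the Borel density theorem \cite{Fu}.

\begin{prop}\label{variety}
Let $U\subset\{v\in E:0<|N(v)|<C\}$ be an open $A$-invariant set meeting some lattice of $Y$. There is an irreducible $A$-invariant variety $Z\subset E_\C$, on which $N$ is a non-zero constant, such that $Z\cap U\cap\Lambda$ is Zariski dense in $Z$ for every $\Lambda\in Y$.
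\end{prop}

{\bf Proof.} The space $\{(\Lambda,v):\Lambda\in Y,\ v\in\Lambda\cap U\}$ is non-empty and locally compact, and $N(v)$ is a continuous function on it with values in $\Sigma$. By Baire's theorem some level set has a non-empty interior $O$, which is $A$-invariant. Put $P(\Lambda)=\{v:(\Lambda,v)\in O\}$, and let $J_d(\Lambda)$ be the space of real polynomials of degree at most $d$ vanishing on $P(\Lambda)$.

If $\Lambda_k\to\Lambda$ in $Y$, then every point of $P(\Lambda)$ is a limit of points of $P(\Lambda_k)$. So every limit of the spaces $J_d(\Lambda_k)$ is contained in $J_d(\Lambda)$. The function $\dim J_d$ is therefore upper semicontinuous. It is $A$-invariant, so it is constant by minimality. It follows that $J_d$ is a continuous $A$-equivariant map from $Y$ to a Grassmannian. Since $A$ is diagonalizable with positive eigenvalues, every orbit closure in the Grassmannian contains a fixed point, namely the limit along a generic one-parameter subgroup. The preimage of such a fixed point in $J_d(Y)$ is non-empty, closed and invariant, so it equals $Y$.

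Hence the Zariski closure of $P(\Lambda)$ is $A$-invariant and independent of $\Lambda\in Y$. It is non-empty, and its irreducible components are invariant because $A$ is connected. Take for $Z$ any one of them. \qed

\begin{prop}\label{torus}
Let $Z$ be as above, let $W$ be the real span of $Z\cap E$, and let $\Lambda\in Y$. Then $W$ is rational and $A$-invariant, and $A$ lies in the real span of the algebra
$$
F_W=\{a\in E:a(V\cap W)\subset V\cap W\}.
$$
\end{prop}

{\bf Proof.} Points of $\Lambda$ are Zariski dense in $Z$. So $Z$ is defined over $\Q$, its span is $W_\C$, and $W$ is rational. The identity component $S$ of the stabilizer of $Z$ in $\mathrm{GL}(W_\C)$ is a $\Q$-group containing the restriction of $A$. The function $\xi_j(gz)$ has no zero on $S\times Z$, so Rosenlicht's theorem gives $\xi_j(gz)=\chi_j(g)\xi_j(z)$ for a regular function $\chi_j$. By linearity this holds for all $z\in W_\C$. Hence each real element of $\mathrm{Lie}(S)$ acts on $W$ as multiplication by an element of $E$. That element is unique, since $W$ contains invertible elements. The rational elements of $\mathrm{Lie}(S)$ span it and give elements of $F_W$. Thus the algebra $\R F_W$ contains $\mathrm{Lie}(A)$, and so it contains $A$. \qed

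\subsection{Minimal sets are periodic.}

\begin{prop}\label{minimal}
Every $\Lambda\in Y$ is periodic. Moreover, there is an irreducible variety $Z$ spanning $E_\C$ such that every homogeneous polynomial of degree $n$ vanishing on $\{v\in\Lambda:|N(v)|<C\}$ vanishes on $Z$.
\end{prop}

{\bf Proof.} Suppose that some application of Proposition \ref{variety} gives a variety $Z$ with $W=E$. Then $A\subset\R F$, so $\Lambda$ is periodic by Proposition \ref{one} and Tomanov's theorem, and $Z$ has the required property. If $t>0$, then $\Lambda$ meets $U_0=\{0<|N|<C\}$ by the definition of $\gamma_{s,t}$. There are no thin subspaces in this case, so we are done.

Let $t=0$, and assume that every application gives a thin subspace. Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda$ for $\|\cdot\|$, and put $\lambda=\lambda_{s+1}$. Minkowski's second theorem gives $\lambda_1^s\lambda^s\le D(f)$, and $\lambda_1^n\ge m(f)$. So $\lambda^n\le D(f)^2/m(f)$, and
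\begin{equation}\label{short}
|N(v)|<C\quad\text{whenever}\quad\|v\|\le n\lambda.
\end{equation}
Any thin subspace misses some lattice vector of norm at most $\lambda$. Given two thin subspaces, one of the two corresponding vectors, or their sum, lies outside both. We can therefore apply Proposition \ref{variety} three times: to $U_0$, obtaining $W^1$; to $U_0\setminus W^1$, obtaining $W^2$; and to $U_0\setminus(W^1\cup W^2)$, obtaining $W^3$.

These subspaces are distinct, hence pairwise complementary. So $W^3$ is the graph of a rational $\R^r$-linear isomorphism $W^1\to W^2$. As $W^1$ is thin, $F_0=F_{W^1}$ is contained in $\R^r$. The isomorphism shows that $F_0$ also preserves $V\cap W^2$, whence $F_0\subset F$. By Proposition \ref{torus}, $A\subset\R F_0$. So $\Lambda$ is periodic, and $F_0$ is a totally real field of degree $s$ spanning $\R^r$.

Choose $v,v'\in\Lambda$ of norm at most $\lambda$ and independent over $F_0$. By (\ref{short}), a polynomial as in the statement vanishes at $\delta(v+kv')$ for $\delta\in\Delta\cap A$ and for the $n+1$ integers $k$ with $|k|\le s$. By Dirichlet's theorem for $F_0$, the group $\Delta\cap A$ is a lattice in $A$, so it is Zariski dense in $A$. The polynomial therefore vanishes on the Zariski closure $Z$ of $\{a(v+\tau v'):a\in A,\ \tau\in\R\}$. This variety is irreducible and spans $E_\C$. \qed

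\subsection{Proof of Theorem \ref{window}.}
Take $\Lambda\in Y$ and $Z$ as in Proposition \ref{minimal}. By linear algebra, there are $v^1,\dots,v^p\in\Lambda$ with $|N(v^j)|<C$ such that the values of a homogeneous polynomial of degree $n$ at these points determine its restriction to $Z$. Let $B$ be an open neighbourhood of $1$ in $G$ on which all $|N(gv^j)|<C$. If $g\in B$ and $g\Lambda\in X$, then all $N(gv^j)$ belong to $\Sigma$. By Proposition \ref{fibres}, the set $\{g\in B:g\Lambda\in X\}$ meets only countably many cosets $Hg$, and only finitely many if $\Sigma$ is finite.

Let $\Sigma$ be finite. There are $h_k\in H$ and $g_k\to1$ with $h_k\Lambda_0=g_k\Lambda$. The $g_k$ lie in finitely many closed cosets, so $g_k\in H$ for large $k$. Thus $\Lambda_0\in H\Lambda$ is periodic.

Let $\Sigma$ be countable and $r\ge3$. The set $X\cap HB\Lambda$ is open in $X$ and is a countable union of $H$-orbits. As $Y$ and $\Lambda$ vary, these sets cover $X$, because every $A$-orbit closure contains a minimal set. By compactness, $X$ is a countable union of $H$-orbits, and $\Lambda_0$ is periodic by Theorem \ref{dyn}.

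In both cases Tomanov's theorem completes the proof. \qed

\section{Proof of Theorem \ref{dyn}}

Let $r\ge3$ and let $X$ be a compact set of lattices which is a countable union of $H$-orbits. Here we denote lattices by $x,y$. By Baire's theorem, every orbit $Hx\subset X$ is open in its closure. Consequently $H/\Delta(x)\to Hx$ is a homeomorphism, and minimal sets are single orbits. So every non-empty closed invariant subset of $X$ contains a periodic lattice.

For periodic $y$, put $Q_y=\{g\in G:gy\in X\}$. This closed set is a countable union of cosets $Hg$, and it is invariant under right multiplication by $\Delta(y)$. We write elements of $G$ as block matrices, with blocks in $\mathfrak g_{ij}=\mathrm{Hom}_\R(E_j,E_i)$. Conjugation by $h\in H$ acts on $\mathfrak g_{ij}$ as a similarity of ratio $\alpha_{ij}(h)=|h_i/h_j|$.

\subsection{Neighbourhoods of compact orbits.}
The second part of the next proposition is the usual first step of an isolation argument, as in \cite{CS} and \cite{LW}.

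\begin{prop}\label{near}
Let $y$ be periodic.
\begin{enumerate}
\item If $g\in Q_y$ is block diagonal, then $gy$ is periodic.
\item Let $x_k\in X$ be non-periodic and $x_k\to y$. After passing to a subsequence, there are $i\ne j$, $0\ne b\in\mathfrak g_{ij}$ and $\delta_k\in\Delta(y)$ such that $\alpha_{ij}(\delta_k)\to\infty$ and $\delta_kx_k\to(1+b)y$.
\end{enumerate}
\end{prop}

{\bf Proof.} (1) Let $M'$ be the closure of the projection of $\Delta(y)$ to $M$. As $g$ commutes with $A$, we have $gM'\subset Q_y$. So the closed subgroup $M'\cap g^{-1}Hg$ has countable, hence finite, index in the compact group $M'$. Therefore $g\delta g^{-1}\in H$ for all $\delta$ in a subgroup of finite index of $\Delta(y)$. These elements fix $gy$, and so $\Delta(gy)$ has rank $r-1$.

(2) Write $x_k=g_ky$ with $g_k\to1$. By (1), the largest norm $\varepsilon_k$ of an off-diagonal block of $g_k$ is positive. We may assume that it is attained at a fixed position $(i,j)$. Let $a_k\in A$ be proportional to the vector with entries $\varepsilon_k^{-1/2}$ at $i$, $\varepsilon_k^{1/2}$ at $j$, and $1$ elsewhere. In $a_kg_ka_k^{-1}$, the block $(i,j)$ has norm $1$, the other off-diagonal blocks have norm at most $\varepsilon_k^{1/2}$, and the diagonal blocks tend to the identity. Choose $\delta_k\in\Delta(y)$ with $\delta_ka_k^{-1}$ bounded, and pass to a subsequence along which $\delta_kg_k\delta_k^{-1}$ converges. \qed

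\begin{prop}\label{root}
Let $x=(1+b)y\in X$, where $y$ is periodic, $i\neq j$ and $0\ne b\in\mathfrak g_{ij}$. Then $x$ is not periodic, $\alpha_{ij}$ is trivial on $\Delta(x)$, and $y$ is the lattice of a norm form.
\end{prop}

{\bf Proof.} Choose $\delta_k\in\Delta(y)$ with $b_k=\delta_kb\delta_k^{-1}\to0$. Then $\delta_kx=(1+b_k)y\to y$. If $Hx$ were compact, it would equal $Hy$, and $(1+b_k)y=h_ky$ for some $h_k\to1$ in $H$. This would force $1+b_k=h_k$ for large $k$, which is impossible.

Let $\mathcal B$ be the orbit of $b$ under conjugation by $\Delta(y)$, and let $\Delta_b$ be the stabilizer of $b$. For $b'\in\overline{\mathcal B}$, the elements $1+b'$ lie in $Q_y$ and in distinct cosets of $H$. So $\overline{\mathcal B}$ is countable and has an isolated point, which belongs to $\mathcal B$. Since $\Delta(y)$ acts by similarities, there is $\eta>0$ with $\|b'-b''\|\ge\eta\|b'\|$ for all distinct $b',b''\in\mathcal B$. Thus $\mathcal B$ meets each compact subset of $\mathfrak g_{ij}\setminus\{0\}$ in a finite set. It follows that $\alpha_{ij}:\Delta(y)/\Delta_b\to\R_{>0}$ has finite kernel and discrete image. So $\Delta_b$ has rank at least $r-2$.

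We have $\Delta_b\subset\Delta(x)\cap\ker\alpha_{ij}$. An element of $\Delta(x)$ outside $\ker\alpha_{ij}$ would raise the rank of $\Delta(x)$ to $r-1$ and make $x$ periodic. This proves the second assertion.

If $y$ were the lattice of a quasi-norm form, a subgroup of finite index in $\Delta(y)$ would consist of units of a totally real field $F_0\subset\R^r$ of degree $r$, embedded by its $r$ places. The units fixing $b$ lie in the proper subfield $\{a\in F_0:a_i=a_j\}$. Hence $r-2\le r/2-1$, contrary to $r\ge3$. The last assertion now follows from Tomanov's theorem. \qed

\subsection{Proof of Theorem \ref{dyn}.}
Let $\mathcal F$ be the family of closed $H$-invariant subsets of $X$ that contain a non-periodic lattice, and suppose that $X\in\mathcal F$.

Let $X_1\supset X_2\supset\cdots$ belong to $\mathcal F$. We claim that $\bigcap X_k$ contains a lattice $(1+b)y$ as in Proposition \ref{root}. Let $X_k^*$ be the closure of the set of non-periodic points of $X_k$. The intersection of the $X_k^*$ is non-empty, closed and invariant, so it contains a periodic $y$. Choose non-periodic $x_k\in X_k$ tending to $y$. Proposition \ref{near}(2) now gives the claim. In particular $\bigcap X_k\in\mathcal F$.

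By second countability and Zorn's lemma, $\mathcal F$ has a minimal element $X_0$. The claim, applied to the constant sequence, provides $x=(1+b)y\in X_0$ with $y$ periodic and $0\ne b\in\mathfrak g_{ij}$. By minimality, $X_0=\overline{Hx}$ and the closed set $X_0\setminus Hx$ consists of periodic lattices.

The set $\bigcap_{T>0}\overline{\{hx:h\in H,\ \alpha_{ij}(h)\ge T\}}$ is non-empty, closed and $H$-invariant. So there are a periodic $y'$ and $h_k\in H$ with $h_kx\to y'$ and $\alpha_{ij}(h_k)\to\infty$. By Proposition \ref{near}(2), along a subsequence
$$
\delta_kh_kx\to(1+b')y',\qquad 0\ne b'\in\mathfrak g_{i'j'},\qquad\alpha_{i'j'}(\delta_k)\to\infty,
$$
for some $i'\neq j'$. The limit is not periodic, so it lies in $Hx$. Hence $\delta_kh_k$ converges modulo $\Delta(x)$, and $\alpha_{ij}(\delta_kh_k)$ is bounded by Proposition \ref{root}. This shows that
\begin{equation}\label{different}
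(i',j')\ne(i,j).
\end{equation}

After translating $y'$ and conjugating $b'$ by an element of $H$, we have $x=(1+b)y=(1+b')y'$. By Proposition \ref{root}, both $\Phi=N\circ(1-b)$ and $\Phi'=N\circ(1-b')$ are norm forms with respect to the lattice $x$. As $r\ge3$, there is an index $p\notin\{i,i'\}$, and the coordinate $v_p$ divides both forms. Norm forms are proportional to $\Q$-irreducible rational polynomials, so $\Phi$ and $\Phi'$ are proportional.

But the linear factors of $\Phi$ are $v_i-bv_j$, the $v_q$ with $q\neq i$, and their conjugates. So $i$ is the only index for which $v_i$ does not divide $\Phi$, and $j$ is the only other index occurring in a factor that is not a coordinate. Thus $(i,j)=(i',j')$, contradicting (\ref{different}). \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Proof of Theorem \ref{sharp}(3).}\label{glue}
Let $f=PQ$ be a form with two irreducible real factors. Suppose that $f_1=PQ_1$ and $f_2=P_2Q$ are norm forms, that $Q/Q_1$ equals a constant $c_1\neq0$ on the non-zero real zeros of $P$, and that $P/P_2$ equals a constant $c_2\neq0$ on the non-zero real zeros of $Q$. Then $f$ is anisotropic.

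Let $z_k\in\Z^n$ be distinct and $f(z_k)\to c$. Along a subsequence, the directions of $z_k$ converge to a zero of $P$ or of $Q$. So $f(z_k)/f_j(z_k)\to c_j$ for $j=1$ or $2$. Since $f_j(\Z^n)$ is discrete, $c\in c_jf_j(\Z^n\setminus\{0\})$. In particular, $\overline{f(\Z^n)}$ is countable. If $f$ is not proportional to $f_1$, it is not a norm form, because the two have a common factor.

In signature $(0,2)$, take
\begin{equation}\label{golden}
f(x,y)=(x-\varphi y)(x-\varphi^2y),\qquad\varphi=(1+\sqrt5)/2.
\end{equation}
Here $f_1=x^2-xy-y^2$, $f_2=x^2-3xy+y^2$ and $|c_1|=|c_2|=1/\sqrt5$.

In signature $(2,0)$, take $|f(x,y)|^2$ with the same $f$ and $x,y\in\Z[\sqrt{-1}]$, together with the norm forms $|f_1|^2$ and $|f_2|^2$. Its values include the squares of the values of (\ref{golden}). So they are not discrete, and it is neither a norm nor a quasi-norm form.

In signature $(1,1)$, let $\omega$ be a primitive cube root of unity, write $\eta=2^{1/3}y$ and $\zeta=2^{2/3}z$, and take
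$$
f(x,y,z)=(x+\eta+\zeta)\,|x-2\omega\eta+\omega^2\zeta|^2.
$$
Let $f_1$ be the norm of $x+2^{1/3}y+2^{2/3}z$, and let $f_2=f_1(x,-2y,z)$. On the plane $x+\eta+\zeta=0$, both $Q$ and $Q_1=|x+\omega\eta+\omega^2\zeta|^2$ equal $3(\eta^2+\eta\zeta+\zeta^2)$. The real zeros of $Q$ form the line $x=-2\eta=\zeta$, on which $P/P_2=1/2$. \qed

\subsection{Proof of Theorem \ref{sharp}(1).}
The form (\ref{golden}) has $D(f)=1$, and by subsection \ref{glue} the accumulation points of its values are non-zero multiples of $1/\sqrt5=\gamma_{0,2}$. This settles the signature $(0,2)$.

Let $s,t\ge1$ and choose $f$ with $D(f)=1$ and $m(f)>C$. We use the deformation of \cite[\S5.1]{T3}. Replace a quadratic factor $\mu_1^2+\mu_2^2$ of $f$, where $\mu_1,\mu_2$ are real linear forms, by $\tau\mu_1^2+\tau^{-1}\mu_2^2$. This preserves $D$. For $\tau$ near $1$ the minimum stays above $C$, so $\Sigma=\{0\}$. The resulting forms are pairwise non-proportional, whereas there are only countably many norm forms up to scalars. None of them is a quasi-norm form, since $t>0$. \qed

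\subsection{Proof of Theorem \ref{sharp}(2).}
Let $K$ and $K'$ be non-isomorphic totally real fields of degree $s$, embedded in $\R^s$ by their places. For $0<\tau<1$ put
$$
\Lambda=\tau\OO_K\oplus\sqrt{-1}\,\tau^{-1}\OO_{K'}\subset\C^s.
$$
The covolume does not depend on $\tau$, and the corresponding form is
$$
f(x,y)=\prod_{i=1}^s(\tau^2x_i^2+\tau^{-2}y_i^2),\qquad x\in\OO_K,\ y\in\OO_{K'}.
$$
We have $f(x,0)=\tau^nN_{K/\Q}(x)^2$, and $f(x,y)\ge\tau^{-n}$ for $y\ne0$. So $m(f)=\tau^n$, and $f$ has finitely many values below $1/m(f)$.

Suppose that all its values were discrete. Proposition \ref{finite}, applied to the vectors $\tau\varepsilon$ with $\varepsilon\in\OO_K^*$, would show that a subgroup of finite index in $\OO_K^*$ preserves $\Lambda$. Such a subgroup generates $K$, because proper subfields have smaller unit rank. Then $KK'\subset K'$, which is false. So $f$ is neither a norm nor a quasi-norm form. \qed

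\end{document}
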